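\documentclass[paper=a4,fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\osc}{osc}
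\DeclareMathOperator{\dist}{dist}

\title{Sharp Renormalisation of the Anderson Equation on Carnot Groups and Sub-Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We renormalise the Anderson equation
\[ \partial_t u=\sum_i X_i^2u+u(\xi-c) \]
on compact quotients of Carnot groups for Gaussian noise of any regularity $\bar\alpha>-2$, as predicted by Mayorcas and Singh. More precisely, we show that an entropy condition of Dudley type is sufficient for the renormalised solutions to converge uniformly, and that it is necessary when the kernel of the noise is non-negative. The condition admits noises which are subcritical only by a logarithm. With a space-dependent counterterm, the convergence result holds on every compact sub-Riemannian manifold. The proof is non-perturbative.
\end{abstract}

\noindent\textit{Keywords:} Parabolic Anderson model, renormalisation, Carnot groups, H\"ormander operators, Gaussian concentration.

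\noindent\textit{2020 MSC:} 60H17 (Primary); 35H10, 60G15, 35R03 (Secondary)

\tableofcontents

\section{Introduction}

Given vector fields $X_1,\dots,X_m$ satisfying H\"ormander's condition and a Gaussian random distribution $\xi$, the Anderson equation is studied through its approximations
\begin{equation}\label{eq:PAM}
\partial_tu_\eps=\sum_{i=1}^mX_i^2u_\eps+u_\eps(\xi_\eps-c_\eps),\qquad u_\eps|_{t=0}=u_0 .
\end{equation}
Here $\xi_\eps$ is a mollification of $\xi$, and one looks for deterministic $c_\eps$ such that $u_\eps$ converges. Mayorcas and Singh extended regularity structures to homogeneous Lie groups, and in \cite[Thm.~6.4]{MS} found such constants on compact quotients of Carnot groups for noise of regularity $\bar\alpha\in(-3/2,-1)$. They expected the same for all $\bar\alpha>-2$, and identified the lack of a BPHZ theorem as the obstacle. They also posed the extension to general H\"ormander operators and to sub-Riemannian manifolds as open problems.

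This article proves the expected statement and locates the exact threshold. Let $\G$ be a Carnot group of homogeneous dimension $Q$, and let $\xi=\tilde\xi*\fc$, where $\tilde\xi$ is white noise on a compact quotient of $\G$. Put
\begin{equation}\label{eq:nuc}
\Gamma_\ell=\int_0^\ell s^{1-Q}\one_{B_s}\dd s,\qquad \nu_\fc(\ell)=\big\||\fc|*\Gamma_\ell\big\|_{L^2(\G)} .
\end{equation}
One should think of $\Gamma_\ell$ as the Green's function truncated at distance $\ell$. The relevant condition is that $\nu=\nu_\fc$ satisfies
\begin{equation}\label{eq:dudley}
\int_0^{1/2}\frac{\nu(\ell)}{\ell\sqrt{\log(1/\ell)}}\dd\ell<\infty .
\end{equation}
Our results are the following.
\begin{enumerate}
\item Under \eqref{eq:dudley} there are constants $c_\eps$ for which $u_\eps$ converges uniformly, in probability, to a limit independent of the mollifier. If $\fc\ge0$ and \eqref{eq:dudley} fails, this is impossible, even with space-dependent $c_\eps$ (Theorem~\ref{th:main}).
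\item The theorem of Mayorcas and Singh holds for all $\bar\alpha\in(-2,-1)$, with distributional initial data and with $|c_\eps|\lesssim\eps^{2+2\bar\alpha}$ (Theorem~\ref{th:power}).
\item With $c_\eps$ a deterministic function, convergence holds for H\"ormander vector fields on any compact manifold. No equiregularity and no stationarity is assumed (Theorem~\ref{th:manifold}).
\end{enumerate}

\subsection{Related Literature}

For the Laplacian on the torus, the subcritical regime falls under the general theory of \cite{Hai,BHZ,CH,BCCH}. Anderson operators in this regime are constructed on Euclidean domains in \cite{MvZ}, and for fractional Laplacians and the harmonic oscillator in \cite{FMM}. Renormalised models for variable coefficients are obtained in \cite{BSS}, and Riemannian manifolds are considered in \cite{DDD,Mou,HSi}. These constructions rest on expansions which terminate because there is a polynomial gap to criticality. At criticality, the four-dimensional Anderson model is studied under weak coupling in \cite{GR,DS}. On the Heisenberg group, see \cite{BOTW} for It\^o solutions and \cite{BCH} for pathwise solutions in Besov spaces.

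Several ideas used below have earlier sources. The exponential transform was applied to the Anderson equation by Hairer and Labb\'e \cite{HL}. Matsuda and van Zuijlen \cite{MvZ} combined it with divergence form operators, taking their stochastic estimates from the BPHZ theorem. Estimating renormalised objects through their variation in Cameron--Martin directions, with the counterterm fixing the mean, is the principle of \cite{LOTT,HSt}. Our norms on potentials are of Kato type \cite{AS}, the chaining argument is Dudley's \cite{Dud}, and the proof of necessity uses a second moment argument familiar from multiplicative chaos \cite{Kah}.

\subsection{A Motivating Class of Examples}\label{sec:examples}

Suppose that $\fc\ge0$ is square integrable away from the origin.
\begin{itemize}
\item If $\fc(z)\asymp|z|^{-Q/2+\bar\alpha}$ near the origin, with $\bar\alpha\in(-Q/2,0)$, then \eqref{eq:dudley} holds exactly when $\bar\alpha>-2$. For $\bar\alpha\le-2$ one has $\fc*\Gamma_\ell\gtrsim|z|^{-Q/2}$ near the origin, so $\nu_\fc=\infty$.
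\item For white noise, $\nu_\fc=\infty$ as soon as $Q\ge4$. This includes every non-abelian Carnot group.
\item Let $Q\ge5$ and $\fc(z)\asymp|z|^{-Q/2-2}\log(1/|z|)^{-\beta}$ near the origin. For small $\ell$, the function $\fc*\Gamma_\ell$ is of order $|z|^{-Q/2}\log(1/|z|)^{-\beta}$ for $|z|\le\ell/2$, and carries an extra factor $\lesssim(\ell/|z|)^2$ further out. Hence $\nu_\fc(\ell)^2\asymp\int_0^\ell\log(1/s)^{-2\beta}\dd s/s$, and \eqref{eq:dudley} holds exactly when $\beta>1$.
\end{itemize}
In the last example power counting does not terminate. To our knowledge, the result for this noise is new even for the Laplacian on a torus.

\subsection{Structure and Contributions of the Paper}

Instead of expanding in the noise, we solve exactly, for a large mass $\kappa$, the equation
\begin{equation}\label{eq:HJ}
(\kappa-L)W=\xi_\eps-c_\eps+|\nabla W|^2 ,
\end{equation}
where $L$ is the linear part of \eqref{eq:PAM}. Conjugation by $e^W$ turns $L+\xi_\eps-c_\eps$ into an operator in divergence form plus the bounded potential $\kappa W$. Moreover, the difference of two solutions of \eqref{eq:HJ} solves a linear equation in divergence form. Thus $W$ is a Lipschitz function of the noise on the event where it is small, and Gaussian concentration shows that it is small once its mean has been removed.

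Section~\ref{sec:analysis} contains the linear estimates, and Section~\ref{sec:transform} the deterministic analysis of \eqref{eq:HJ}. In Section~\ref{sec:stochastic} we construct the counterterm by a degree argument and prove convergence of $W$. The main theorems are stated and proved in Sections~\ref{sec:manifold} and~\ref{sec:carnot}.

\subsection{Open Problems and Wider Context}

We do not prove a BPHZ theorem on homogeneous groups, and our counterterms are defined implicitly. Theorem~\ref{th:manifold} answers Open Problems A and B of \cite{MS} for the Anderson equation with horizontal drift. It does not cover other drifts, such as that of the kinetic Fokker--Planck operator, nor time-dependent noise or non-linear equations. Our negative result concerns continuous solutions, and leaves open whether an $L^2$ theory exists slightly beyond \eqref{eq:dudley}.

\paragraph{Notation:} Unless stated otherwise, the constants $C$, $c_0>0$ and those implicit in $\lesssim$ depend only on the geometric data and on the modulus $\nu$ fixed below. In particular they do not depend on the scale $r$. We write $\osc_\ell f=\sup_{d(x,y)\le\ell}|f(x)-f(y)|$.

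\section{Analysis on Sub-Riemannian Manifolds}\label{sec:analysis}

Let $M$ be a compact connected manifold without boundary, and $\mu$ a probability measure with smooth positive density. Let $X_1,\dots,X_m$ be smooth vector fields whose iterated brackets span every tangent space. We write $\nabla f=(X_if)_i$, let $-\dv$ be the adjoint of $\nabla$ in $L^2(\mu)$, and set
\[ \Delta=\dv\nabla,\qquad L=\Delta+b\cdot\nabla,\qquad b\in C^\infty(M;\mathbb R^m). \]
These are exactly the operators $\sum_iX_i^2+X_0$ with $X_0$ a smooth linear combination of the $X_i$. Balls $B(x,s)$ and H\"older spaces $C^\gamma$ refer to the control distance $d$. We write $P_z=e^{z\Delta}$, and $p_z$ for its kernel.

\begin{theorem}[\cite{NSW,Jer,JS}]\label{th:geometry}
There is $Q\ge1$ such that $\mu(B(x,\lambda s))\lesssim\lambda^Q\mu(B(x,s))$ for $\lambda\ge1$. On each ball $B$ of radius $s$ one has $\int_B|f-f_B|^2\lesssim s^2\int_B|\nabla f|^2$, where $f_B$ is the mean. For $|\arg z|\le\pi/4$, $|z|=s^2$ and $i,j\le2$,
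\begin{equation}\label{eq:HK}
|\nabla_x^i\nabla_y^jp_z(x,y)|\lesssim s^{-i-j}\mu(B(x,s))^{-1}e^{-c_0d(x,y)^2/s^2}.
\end{equation}
\end{theorem}

The bound \eqref{eq:HK} is proved in \cite{JS} for small real times, and the spectral gap extends it to large times. Without derivatives it extends to every sector of half-angle less than $\pi/2$ \cite{CCO}. The general case follows from $P_z=P_tP_{z-2t}P_t$ with $t=|z|/4$.

For $t\le1$ and $\gamma\in(0,1)$ it follows that
\begin{equation}\label{eq:smoothing}
\begin{aligned}
\|\nabla P_tf\|_\infty+t^{1/4}\|\nabla P_tf\|_{C^{1/2}}&\lesssim t^{-1/2}\|f\|_\infty,\\
\|\nabla P_tf\|_\infty+t^{1/2}\|\Delta P_tf\|_\infty&\lesssim t^{(\gamma-1)/2}\|f\|_{C^\gamma}.
\end{aligned}
\end{equation}
Let $\cD=\{f\in C(M):\Delta f\in C(M)\}$. Writing $f=P_\tau f-\int_0^\tau P_t\Delta f\dd t$ gives $\|\nabla f\|_\infty\lesssim\tau^{-1/2}\|f\|_\infty+\tau^{1/2}\|\Delta f\|_\infty$ for $\tau\le1$. Hence $L$ with domain $\cD$ is a Feller generator. It has compact resolvent, obeys the maximum principle, and satisfies
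\begin{equation}\label{eq:landau}
\|\nabla f\|_{C^{1/2}}\lesssim\|f\|_\infty+\|Lf\|_\infty,\qquad
\|\nabla f\|_\infty^2\lesssim\|f\|_\infty\big(\|f\|_\infty+\|Lf\|_\infty\big).
\end{equation}
The product and chain rules extend to $\cD$ by approximation with $P_t$.

\subsection{Resolvent Estimates}

\begin{definition}
A function $\nu:(0,1]\to(0,\infty)$ is an admissible modulus if it is non-decreasing, satisfies \eqref{eq:dudley}, and $\ell^{-\theta}\nu(\ell)$ is non-increasing for some $\theta\in(0,1)$.
\end{definition}

Fix such a $\nu$, which is necessarily continuous, and fix $p\in(1,2)$ with $Q(1-1/p)<1$. Let $\Av_s^pF(x)$ be the $L^p$ average of $|F|$ over $B(x,s)$, and set
\[ \Gamma_{x,\ell}=\int_0^\ell\frac{s\,\one_{B(x,s)}}{\mu(B(x,s))}\dd s,\qquad \nu_r(\ell)=\frac{\nu(\ell\wedge r)}{\nu(r)} . \]
For $r\le1$, with suprema over $x\in M$ and $\ell\le r$, define
\begin{gather*}
[g]_r=\sup\frac1{\nu_r(\ell)}\int\Gamma_{x,\ell}|g|\dd\mu,\qquad
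\{F\}_r=\sup\frac1{\nu_r(\ell)}\int_0^\ell\Av^p_sF(x)\dd s,\\
\|f\|_r=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\nu_r(d(x,y))}+\{\nabla f\}_r .
\end{gather*}
The Banach space $\cX=\{f:\|f\|_r<\infty\}$ does not depend on $r$, and contains all continuous $f$ with bounded $\nabla f$. Put $[g]=[g]_1/\nu(1)$. Since $\nu_r(\ell)\ge\ell/r$ for $\ell\le r$,
\begin{equation}\label{eq:trivial}
[g]_r\le r^2\|g\|_\infty,\qquad\{F\}_r\le r\|F\|_\infty,\qquad[F]_r\le r\{F\}_r,\qquad[g]_r\le\nu(r)[g].
\end{equation}
Finally, let $|g|_*$ be the supremum of $|\langle g,\varphi\rangle|$ over $1$-Lipschitz $\varphi$ with $|\varphi|\le1$.

\begin{lemma}\label{lem:free}
Let $|\arg k|\le2\pi/3$ and $|k|=r^{-2}\ge1$. Then $f=(k-\Delta)^{-1}(g+\dv F)$ satisfies $\|f\|_r\lesssim\mathsf n:=[g]_r+\{F\}_r$.
\end{lemma}

\begin{proof}
Write $f=\int e^{-kz}f_z\dd z$ with $f_z=P_z(g+\dv F)$. The integral is along one of the rays $\arg z=\pm\pi/4$, chosen so that $|e^{-kz}|\le e^{-c_0s^2/r^2}$ when $|z|=s^2$. By \eqref{eq:HK}, on $B(x,2s)$ we have
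\[ s^2|f_z|+s^3|\nabla f_z|\lesssim S_s(x):=\sum_{j\ge0}e^{-c_04^j}\big(s^2\Av^1_{2^js}g(x)+s\Av^p_{2^js}F(x)\big). \]
For $s\ge r$, a covering by balls of radius $r/2$ gives $\Av^1_sg\lesssim r^{-2}\mathsf n$ and $\Av^p_sF\lesssim r^{-1}\mathsf n$. Therefore $\int_0^\ell S_s\dd s/s$ is $\lesssim\mathsf n\,\nu_r(\ell)$ for $\ell\le r$, and $\lesssim\mathsf n(\ell/r)^2$ for $\ell\ge r$. This gives $\|f\|_\infty\lesssim\mathsf n$. Since $\nu_r(2^j\ell)\le2^{j\theta}\nu_r(\ell)$ with $\theta<1$, summing over dyadic scales also gives
\[ T_\ell(x):=\int_0^\infty\Big(1\wedge\frac\ell s\Big)e^{-c_0s^2/r^2}S_s(x)\frac{\mathrm ds}s\lesssim\mathsf n\,\nu_r(\ell),\qquad\ell\le r. \]
If $d(x,y)=\ell\le r$, we use the bound on $f_z$ for $s\le\ell$ and the bound on $\nabla f_z$ for $s>\ell$. This yields $|f(x)-f(y)|\lesssim T_\ell(x)+T_\ell(y)$.

It remains to show that for $\ell\le r$,
\begin{equation}\label{eq:gradavg}
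\ell\Av^p_\ell(\nabla f)(x)\lesssim S_\ell(x)+\int_\ell^\infty\frac\ell s\,e^{-c_0s^2/r^2}S_s(x)\frac{\mathrm ds}s ,
\end{equation}
since integration against $\mathrm d\ell/\ell$ then bounds $\{\nabla f\}_r$. The times $s>\ell$ give the last term. For $s\le\ell$, split $g$ and $F$ into their parts inside and outside $B(x,2\ell)$.

By \eqref{eq:HK}, the outer parts contribute $O(\ell^{-3}S_\ell(x))$ to $\nabla f_z$ on $B(x,\ell)$. By \eqref{eq:HK} and Minkowski's inequality, the inner part of $g$ contributes $O(s^{-1}(\ell/s)^{Q(1-1/p)}\Av^1_{2\ell}g(x))$ to $\Av^p_\ell(\nabla f_z)(x)$. Both bounds integrate against $s\dd s$ to $O(S_\ell(x)/\ell)$.

The inner part of $F$ is acted on by $\int_{|z|\le\ell^2}e^{-kz}\nabla P_z\dv\dd z$. This operator is uniformly bounded on $L^2$ by the spectral theorem. For $d(y,y')=\varrho$, its kernel $K$ satisfies
\[ \int_{d(x',y)>2\varrho}|K(x',y)-K(x',y')|\dd\mu(x')\lesssim\int_0^\varrho e^{-c_0\varrho^2/s^2}\frac{\mathrm ds}s+\int_\varrho^\infty\frac\varrho s\,\frac{\mathrm ds}s\lesssim1 . \]
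By the Calder\'on--Zygmund theorem on doubling spaces \cite{CW}, it is uniformly bounded on $L^p$. This proves \eqref{eq:gradavg}.
\end{proof}

For a positive measurable function $a$ and a potential $q$, set
\[ \cL_{k,a,q}f=(k-q)af-\dv(a\nabla f)-ab\cdot\nabla f . \]

\begin{prop}\label{prop:linear}
The following holds for all sufficiently small $\delta,r_0>0$. Let $|\arg k|\le2\pi/3$ and $|k|=r^{-2}$ with $r\le r_0$. Let $|\log a|\le4\delta$ and $[q]_r\le\delta$.
\begin{enumerate}
\item If $[g]_r+\{F\}_r<\infty$, then $\cL_{k,a,q}f=g+\dv F$ has a unique solution in $\cX$, and $\|f\|_r\lesssim[g]_r+\{F\}_r$.
\item If $f'$ is the solution for a second set of data $(a',q',g',F')$, then
\[ \big\|f-f'-\cL_{k,a,q}^{-1}\big(a(q-q')f'\big)\big\|_r\lesssim\|a-a'\|_\infty\|f'\|_r+[g-g']_r+\{F-F'\}_r . \]
\item Fix $k$, $R>0$ and a compact set $\fK\subset C(M)$. Then $\|\cL_{k,a,q}^{-1}(\phi w)\|_\infty\to0$ as $|w|_*\to0$, uniformly over $a,\phi\in\fK$, over $q$, and over $[w]_r\le R$.
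\end{enumerate}
\end{prop}

\begin{proof}
The equation can be written as
\[ (k-\Delta)f=g+\dv F+\dv((a-1)\nabla f)-k(a-1)f+ab\cdot\nabla f+aqf . \]
By Lemma~\ref{lem:free} and \eqref{eq:trivial}, the last four terms give an operator of norm $O(\delta+r)$ on $(\cX,\|\cdot\|_r)$. This proves the first claim. The second follows by applying the first to
\[ \cL_{k,a,q}(f-f')=g-g'+\dv(F-F')+(\cL_{k,a',q'}-\cL_{k,a,q})f' . \]

The map $f\mapsto\cL_{k,a,0}^{-1}(aqf)$ has norm $O(\delta)$ on $C(M)$, so in the third claim we may take $q=0$. Let $a_n\to a$ and $\phi_n\to\phi$ uniformly, and let $|w_n|_*\to0$ with $[w_n]_r\le R$. The solutions $f_n$ are bounded in $\cX$. Along a subsequence, $f_n\to f\in\cX$ uniformly and $\nabla f_n\to\nabla f$ weakly in $L^p$. As $w_n$ is bounded in $L^1$, we have $\phi_nw_n\to0$ in distributions. Hence $\cL_{k,a,0}f=0$, and so $f=0$.
\end{proof}

We now fix $r_0\le1/4$ and $\delta\le1/20$ as in the proposition. One further smallness condition on $\delta$, depending only on the constant in \eqref{eq:landau}, appears in the proof of Proposition~\ref{prop:existence}.

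\subsection{Gauges and Initial Conditions}

\begin{definition}
A gauge for $V\in C(M)$ is a function $W\in\cD$ with $\|W\|_\infty\le2\delta$. Its residual is $Y=e^{-W}(L+V)e^W$.
\end{definition}

For $\psi,\varphi\in\cD$ with $\psi>0$ one has
\begin{equation}\label{eq:wronski}
\psi L\varphi-\varphi L\psi=\dv\big(\psi^2\nabla(\varphi/\psi)\big)+\psi^2b\cdot\nabla(\varphi/\psi).
\end{equation}
Consequently, for a gauge $W$, with $a=e^{2W}$,
\begin{equation}\label{eq:conj}
e^W(k-L-V+Y-q)(e^Wf)=\cL_{k,a,q}f .
\end{equation}
Suppose that $q$ is continuous and that Proposition~\ref{prop:linear} applies. The operator $k-L-V+Y-q:\cD\to C(M)$ is Fredholm of index zero and, by \eqref{eq:conj}, injective. It is therefore invertible, so that $\cL_{k,a,q}^{-1}g\in\cD$ for continuous $g$.

For $\eta\in(-1,0)$, let $\mathcal C^\eta$ be the space of distributions with $\|u_0\|_{\mathcal C^\eta}=\sup_{t\le1}t^{-\eta/2}\|P_tu_0\|_\infty<\infty$. By \eqref{eq:HK} and a partition of unity, it contains the space of the same name in \cite{MS}. It embeds in $H^{-1}$, the dual of the form domain $H^1$ of $\Delta$. Hence $e^{t(L+V)}u_0=\lim_{\tau\to0}e^{t(L+V)}P_\tau u_0$ in $L^2$ for $t>0$.

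\begin{prop}\label{prop:evolution}
Let $V,V'$ have gauges $W,W'$ with residuals bounded by $R$, and set $u=e^{t(L+V)}u_0$, $u'=e^{t(L+V')}u_0$. Then for $t\le T$,
\[ \|u(t)-u'(t)\|_\infty\lesssim_{R,T}\big(\|W-W'\|_\infty+\|Y-Y'\|_\infty\big)\|u_0\|_\infty . \]
If $0<-\eta<\gamma<1$ and $\|W\|_{C^\gamma},\|W'\|_{C^\gamma}\le R$, then
\[ t^{-\eta/2}\|u(t)-u'(t)\|_\infty\lesssim_{R,T,\gamma,\eta}\big(\|W-W'\|_{C^\gamma}+\|Y-Y'\|_\infty\big)\|u_0\|_{\mathcal C^\eta} . \]
\end{prop}

\begin{proof}
We may assume that $u_0$ is continuous. For $|\arg k|\le2\pi/3$ and $|k|=r^{-2}\ge k_0(R)$, the identity \eqref{eq:conj} with $q=Y$ gives
\[ (k-L-V)^{-1}u_0=e^W\cL_{k,a,Y}^{-1}(e^Wu_0). \]
Clearly $[wu_0]_r\le r^2\|w\|_\infty\|u_0\|_\infty$. For $w\in C^\gamma$, put $w_t=P_tw$ and $v_t=P_tu_0$. Differentiating $w_tv_t$ in $t$ gives
\[ wu_0=w_{r^2}v_{r^2}-\int_0^{r^2}(v_t\Delta w_t-\nabla w_t\cdot\nabla v_t)\dd t-\dv\int_0^{r^2}w_t\nabla v_t\dd t . \]
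By \eqref{eq:smoothing} and $\gamma+\eta>0$, this has the form $g+\dv F$ with $[g]_r+\{F\}_r\lesssim r^{2+\eta}\|w\|_{C^\gamma}\|u_0\|_{\mathcal C^\eta}$.

We apply this with $w=e^W$, $e^{W'}$ and their difference, and use the first two parts of Proposition~\ref{prop:linear}. Both resolvents have norm $O(|k|^{-1})$ on $C(M)$, so the semigroups are analytic. The difference of the resolvents, applied to $u_0$, is bounded by $|k|^{-1}$ times the first right-hand side, and by $|k|^{-1-\eta/2}$ times the second. Integrating against $e^{kt}\dd k$ over the boundary of $\{|k|\ge k_0\vee t^{-1},\ |\arg k|\le2\pi/3\}$ concludes the proof.
\end{proof}

\subsection{Compact Quotients of Carnot Groups}

Let $\G$ be a Carnot group of homogeneous dimension $Q$, and let $X_1,\dots,X_m$ be a left-invariant basis of its first layer. We write $|z|$ for the control distance to the identity, and $B_s=\{|z|<s\}$. Given a lattice $\mathfrak G$, let $S=\mathfrak G\backslash\G$, and normalise the Haar measure so that it induces a probability measure $\mu$ on $S$. We take $b=0$, so that $L=\Delta=\sum_iX_i^2$.

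The right action of $\G$ preserves $\mu$, and convolution is $f*g(x)=\int_\G f(xz^{-1})g(z)\dd z$. Fix $s_0\le1$ such that $z\mapsto xz$ is injective on $B_{4s_0}$ for all $x\in S$, and assume $r_0\le s_0/20$. These charts preserve the $X_i$ and the measure. However, the isometries of $S$ need not act transitively, so symmetry alone will not make the counterterm constant.

\section{A Non-linear Ground State Transform}\label{sec:transform}

Fix $r\le r_0$ and set $\kappa=r^{-2}$.

\begin{lemma}\label{lem:Psi}
For $V\in C(M)$ there is a unique $W=\Psi(V)\in\cD$ with
\[ (L+V)e^W=\kappa We^W,\qquad\text{equivalently}\qquad(\kappa-L)W=V+|\nabla W|^2 . \]
If $W_j=\Psi(V_j)$ for $j=0,1$, then $\|W_1-W_0\|_\infty\le\kappa^{-1}\|V_1-V_0\|_\infty$, and
\begin{equation}\label{eq:twopoint}
\cL_{\kappa,a,0}(W_1-W_0)=a(V_1-V_0),\qquad a=e^{W_0+W_1}.
\end{equation}
\end{lemma}

\begin{proof}
For large $k$, the map $\psi\mapsto(k-L)^{-1}((k+V-\kappa\log\psi)\psi)$ is monotone, continuous and compact on $\{\psi>0:\|\log\psi\|_\infty\le\|V\|_\infty/\kappa\}$, and it preserves this set. Schauder's theorem gives a solution $\psi=e^W$. At a maximum of $W_1-W_0$, the maximum principle gives $e^{-W_1}Le^{W_1}\le e^{-W_0}Le^{W_0}$, that is, $\kappa(W_1-W_0)\le V_1-V_0$. This proves the bound and uniqueness. Finally, \eqref{eq:twopoint} is \eqref{eq:wronski} with $\psi=e^{W_0}$ and $\varphi=e^{W_1}$.
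\end{proof}

When $\|\Psi(V)\|_\infty\le\delta$, the function $\Psi(V)$ is a gauge with residual $\kappa\Psi(V)$.

\subsection{Large Perturbations}

The next two lemmas treat perturbations of the potential which need not be small at scale $r$. Both proceed by passing to a smaller scale.

\begin{lemma}\label{lem:limit}
Let $W_n=\Psi(V_n)$ converge uniformly, with $\|W_n\|_\infty\le\delta$. Let $g_n\in C(M)$ be Cauchy for $|\cdot|_*$, with $\sup_n[g_n]<\infty$. Then $V_n+g_n$ have gauges $\hat W_n$ which converge uniformly together with their residuals. If $\nu(\ell)=K\ell^\theta$ and $W_n$ converges in $C^\gamma$ with $\gamma<\theta$, then so does $\hat W_n$.
\end{lemma}

\begin{proof}
Let $k=(r')^{-2}$, $a_n=e^{2W_n}$ and $\phi_n=\cL_{k,a_n,g_n}^{-1}(ka_n)\in\cD$. Since $\cL_{k,a_n,g_n}(\phi_n-1)=a_ng_n$, we have $\|\phi_n-1\|_{r'}\lesssim\nu(r')[g_n]$. We fix $r'$ so small that Proposition~\ref{prop:linear} applies and this norm is at most $\delta/2$. By parts 2 and 3 of that proposition, $\phi_n$ is Cauchy in $C(M)$. If $\nu(\ell)=K\ell^\theta$, it is also bounded in $C^\theta$, hence Cauchy in $C^\gamma$. By \eqref{eq:conj}, $\hat W_n=W_n+\log\phi_n$ is a gauge for $V_n+g_n$ with residual $\kappa W_n+k(1-1/\phi_n)$.
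\end{proof}

Let $\sd(W,W')=1\wedge\|W-W'\|_\infty$ if at least one of $\|W\|_\infty$, $\|W'\|_\infty$ is at most $\delta$, and let $\sd(W,W')=0$ otherwise.

\begin{lemma}\label{lem:far}
Let $\fK\subset\{\|f\|_\infty\le\delta\}$ be compact and let $r'\le r$. Suppose that $W_0=\Psi(V)$ and $W_0'=\Psi(V')$ lie in $\fK$, and that $g,g'\in C(M)$ satisfy $[g]_{r'},[g']_{r'}\le\delta$. Then
\[ \sd\big(\Psi(V+g),\Psi(V'+g')\big)\le C(r/r')^2\|W_0-W_0'\|_\infty+o(1), \]
where $o(1)\to0$ as $|g-g'|_*\to0$, uniformly for fixed $\fK$, $r$ and $r'$.
\end{lemma}

\begin{proof}
Write $W_1=\Psi(V+g)$ and $W_1'=\Psi(V'+g')$. By symmetry we may assume $\|W_1\|_\infty\le\delta$. Put $k=(r')^{-2}\ge\kappa$, $a=e^{2W_0}$, $a'=e^{2W_0'}$ and $\phi=e^{W_1-W_0}\in[3/4,4/3]$. By \eqref{eq:conj},
\[ \cL_{k,a,g}\phi=kaf,\qquad f:=\phi\big(1-(\kappa/k)\log\phi\big),\qquad|f|\le2 . \]
Let $\phi'=\cL_{k,a',g'}^{-1}(ka'f)\in\cD$, so that $\|\phi'\|_{r'}\lesssim1$. Parts 2 and 3 of Proposition~\ref{prop:linear} give
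\[ \lambda:=\|\phi-\phi'\|_\infty\le C\|W_0-W_0'\|_\infty+o(1). \]
If $\lambda>1/4$ we are done, since $\sd\le1$. Otherwise $\phi'\ge1/2$, and \eqref{eq:conj} shows that
\[ W_0'+\log\phi'=\Psi(V'+g'-\mathcal E),\qquad\mathcal E=k(1-f/\phi')-\kappa\log\phi' . \]
The expression $\mathcal E$ vanishes when $\phi'$ is replaced by $\phi$, so $\|\mathcal E\|_\infty\lesssim k\lambda$. By Lemma~\ref{lem:Psi}, $\|W_1'-W_0'-\log\phi'\|_\infty\lesssim(k/\kappa)\lambda$. As $W_1=W_0+\log\phi$, the claim follows.
\end{proof}

\subsection{Locality}

\begin{lemma}\label{lem:local}
Let $M=S$ and $x,y\in S$. Suppose that $V(xz)=\tilde V(yz)$ for $|z|<s_0$, and that $W=\Psi(V)$ and $\tilde W=\Psi(\tilde V)$ are bounded by $\delta$. Then $D(z)=W(xz)-\tilde W(yz)$ satisfies
\[ |D(e)|\lesssim r,\qquad|D(z)-D(e)|\lesssim r\,\nu_r(|z|)\quad\text{for }|z|\le r. \]
If $V',\tilde V'$ is a second such pair, then $|D(e)-D'(e)|\lesssim r\lambda$, where $\lambda=\|W-W'\|_\infty+\|\tilde W-\tilde W'\|_\infty$.
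\end{lemma}

\begin{proof}
We regard $D$ as a function on $U=xB_{s_0}$. Let $a(xz)=e^{W(xz)+\tilde W(yz)}$ on $U$, and $a=1$ elsewhere. The identity \eqref{eq:twopoint} is local, so on $U$ we have
\[ \cL_{\kappa,a,0}D=0,\qquad\cL_{\kappa,a,0}(D-D')=\kappa(a'-a)D'-\dv((a'-a)\nabla D') . \]
Consider a ball of radius $s\le r$ whose double lies in $U$, and Lipschitz cut-offs $\zeta$ adapted to it. Testing with $\zeta^2D$, $\zeta^2D'$ and $\zeta^2(D-D')$, and using $\kappa\le s^{-2}$, gives the Caccioppoli bounds
\[ \Av^2_s\nabla D+\Av^2_s\nabla D'\lesssim s^{-1},\qquad\Av^2_s\nabla(D-D')\lesssim\lambda s^{-1}. \]
Take a smooth $\chi$ supported in $xB_{s_0/2}$ and equal to $1$ on $xB_{s_0/4}$. Then, on all of $S$,
\[ \cL_{\kappa,a,0}(\chi D)=g+\dv F,\qquad g=-a\nabla\chi\cdot\nabla D,\qquad F=-aD\nabla\chi . \]
The Caccioppoli bounds give $[g]_r+\{F\}_r\lesssim r$ and $[g-g']_r+\{F-F'\}_r\lesssim r\lambda$. Proposition~\ref{prop:linear} now yields $\|\chi D\|_r\lesssim r$ and $\|\chi(D-D')\|_r\lesssim r\lambda$.
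\end{proof}

\section{Stochastic Estimates}\label{sec:stochastic}

All fields in this section satisfy the following assumption, with the same admissible modulus $\nu$.

\begin{assumption}\label{ass:noise}
The field $\xi$ is centred Gaussian with continuous sample paths, and $\E\langle\xi,\varphi\rangle^2\le\nu(\ell)^2$ whenever $x\in M$, $\ell\le1$ and $|\varphi|\le\Gamma_{x,\ell}$.
\end{assumption}

We treat two settings at once.
\begin{description}
\item[Setting 1.] The manifold $M$ is arbitrary, and $\Pi$ is the identity on $C(M)$.
\item[Setting 2.] Here $M=S$ and $\Pi f=\int f\dd\mu$. The joint law of all fields $z\mapsto\xi(xz)$, $|z|<s_0$, under consideration does not depend on $x$.
\end{description}
In Setting 2, given $x,y\in S$, one can couple two copies of the fields so that the first on $xB_{s_0}$ agrees with the second on $yB_{s_0}$. We call this the $(x,y)$-coupling.

We realise countably many jointly Gaussian fields as measurable linear maps on a full-measure subspace of $\Omega=\mathbb R^{\mathbb N}$, equipped with the standard Gaussian measure. Thus $\xi(\omega+h)=\xi(\omega)+\xi^h$ for $h\in\ell^2$, and $|\langle\xi^h,\varphi\rangle|\le\|h\|\,\|\langle\xi,\varphi\rangle\|_{L^2(\PP)}$. Assumption~\ref{ass:noise} therefore gives
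\begin{equation}\label{eq:CM}
[\xi^h]\le\|h\|,\qquad[\xi^h]_r\le\nu(r)\|h\| .
\end{equation}
Put $\dist(\omega,A)=\inf\{\|h\|:\omega-h\in A\}$. By Borell's isoperimetric inequality \cite{Bor}, this is almost surely finite if $\PP(A)>0$, and
\begin{equation}\label{eq:borell}
\PP(\dist(\cdot,A)\ge t)\le Ce^{-t^2/4}\qquad\text{if }\PP(A)\ge1/8 .
\end{equation}

\subsection{Concentration on an Event}

For a non-decreasing function $\tau$ with $\tau(2\ell)\le2\tau(\ell)$, and for $\ell\le1/4$, set
\[ \fe_\tau(\ell)=\sum_{i\ge0}\tau(\ell^{2^i})\sqrt{2^i\log(1/\ell)},\qquad\fe=\fe_\nu . \]
Up to a constant, $\fe(\ell)$ is bounded by the integral \eqref{eq:dudley} over $(0,\sqrt\ell)$, so $\fe(\ell)\to0$ as $\ell\to0$. Note also that $\ell\lesssim\nu(\ell)\lesssim\fe(\ell)$.

\begin{lemma}\label{lem:chain}
Let $Z:A\to C(M)$ be bounded and measurable. Let $0\le\Theta\le\one_A$ with $\E\Theta\ge1/4$, and put $\bar Z=\E[\Theta Z]/\E\Theta$. Suppose that whenever $\omega,\omega+h\in A$, the function $U=Z(\omega+h)-Z(\omega)$ satisfies
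\[ \|U\|_\infty\le\tau(r)\|h\|,\qquad|U(x)-U(y)|\le\tau(d(x,y)\wedge r)\|h\| . \]
Then $\E[\one_A\|Z-\bar Z\|_\infty]\lesssim\fe_\tau(r)$, and $\E[\one_A\osc_\ell(Z-\bar Z)]\lesssim\fe_\tau(\ell)$ for $\ell\le r$.
\end{lemma}

\begin{proof}
Let $F$ be $Z(x)$ or $Z(x)-Z(y)$, and let $K$ be its Lipschitz constant from the hypothesis. Let $\mathsf m$ be a median of $F$ conditionally on $A$. The sets $A_\pm=A\cap\{\pm(F-\mathsf m)\ge0\}$ have probability at least $1/8$, and on $A$ we have
\[ |F-\mathsf m|\le K\big(\dist(\cdot,A_+)+\dist(\cdot,A_-)\big). \]
By \eqref{eq:borell}, $\one_A(F-\mathsf m)$ has sub-Gaussian norm $O(K)$. Hence $|\bar F-\mathsf m|\lesssim K$, and $\one_A(F-\bar F)$ also has sub-Gaussian norm $O(K)$.

Now chain along nets of mesh $\ell_i=\ell^{2^i}$, which have $O(\ell_i^{-Q})$ points. The links between the $i$-th and $(i+1)$-th nets have length at most $2\ell_i$. The expected largest increment along them is therefore $\lesssim\tau(\ell_i)\sqrt{\log(1/\ell_i)}$. The same bound with $i=0$ holds for pairs in the first net at distance at most $3\ell$ and, when $\ell=r$, for the values on that net. Summing over $i$ proves both claims.
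\end{proof}

\subsection{Construction of the Counterterm}

Let $\vartheta$ be equal to $1$ on $[0,\delta/2]$, equal to $0$ on $[\delta,\infty)$, and affine in between. Given $\xi$ and a deterministic $c\in\Pi C(M)$, put
\[ W=\Psi(\xi-c),\qquad\Theta=\vartheta(\|W\|_\infty),\qquad A=\{\|W\|_\infty\le\delta\}. \]
We call the pair $(\xi,c)$ \emph{balanced} if $\E\Theta\ge3/4$ and $\Pi\,\E[\Theta W]=0$.

\begin{prop}\label{prop:apriori}
For sufficiently small $r$, every balanced pair satisfies
\[ \E[\one_A\osc_\ell W]\lesssim\fe(\ell)\quad\text{for }\ell\le r,\qquad\PP(\|W\|_\infty>\delta/2)\le Ce^{-c_0/\nu(r)^2}. \]
\end{prop}

\begin{proof}
If $\omega,\omega+h\in A$, then \eqref{eq:twopoint}, Proposition~\ref{prop:linear} and \eqref{eq:CM} give
\begin{equation}\label{eq:lip}
\|W(\omega+h)-W(\omega)\|_r\le C\nu(r)\|h\| .
\end{equation}
So Lemma~\ref{lem:chain} applies with $\tau=C\nu$. We claim that $\bar W=\E[\Theta W]/\E\Theta$ satisfies $\|\bar W\|_\infty\lesssim\fe(r)$ and $\osc_\ell\bar W\lesssim\fe(\ell)$.

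In Setting 1, $\bar W=0$. In Setting 2, fix $x,y$ and $\ell$, and use the $(x,y)$-coupling. By Markov's inequality, with positive probability both copies lie in $A$ and satisfy $\|W-\bar W\|_\infty\lesssim\fe(r)$ and $\osc_\ell(W-\bar W)\lesssim\fe(\ell)$. Since $c$ is constant, Lemma~\ref{lem:local} applies on this event. As $r\lesssim\nu(r)$, we obtain for $|z|\le\ell$ the deterministic bounds
\[ |\bar W(x)-\bar W(y)|\lesssim\fe(r),\qquad|\bar W(xz)-\bar W(x)-\bar W(yz)+\bar W(y)|\lesssim\fe(\ell). \]
Integrate over $y$, using $\int\bar W\dd\mu=0$ and the invariance of $\mu$. This proves the claim, and with it the first assertion.

We also get $\E[\one_A\|W\|_\infty]\lesssim\fe(r)$. For small $r$, the event $A_0=\{\|W\|_\infty\le\delta/4\}$ therefore has probability at least $1/2$. Let $\omega\in A_0$ and $C\nu(r)\|h\|<\delta/4$. The function $t\mapsto\|W(\omega+th)\|_\infty$ is continuous on $[0,1]$, and by \eqref{eq:lip} it is less than $\delta/2$ whenever it is at most $\delta$. It thus stays below $\delta/2$. Now apply \eqref{eq:borell} to $A_0$.
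\end{proof}

\begin{prop}\label{prop:existence}
For sufficiently small $r$, and for every field $\xi$, there is $c\in\Pi C(M)$ such that $(\xi,c)$ is balanced. It satisfies
\begin{equation}\label{eq:c}
c=\Pi\,\E\big[\Theta(\xi+|\nabla W|^2)\big]/\E\Theta .
\end{equation}
\end{prop}

\begin{proof}
For $t\in[0,1]$ and $c\in\Pi C(M)$, define $W$ and $\Theta$ from the pair $(t\xi,c)$. On the closed set where $\E\Theta\ge3/4$, put
\[ T(t,c)=\Pi\,\E\big[\Theta(t\xi+|\nabla W|^2)\big]/\E\Theta . \]
Averaging the equation for $W$ gives
\[ (\kappa-L)\,\Pi\,\E[\Theta W]=(T(t,c)-c)\,\E\Theta . \]
So $c=T(t,c)$ exactly when $(t\xi,c)$ is balanced.

Apply \eqref{eq:landau} to $e^W-1$, using $Le^W=(\kappa W-t\xi+c)e^W$. On $\{\Theta>0\}$ this gives
\begin{equation}\label{eq:gradW}
\|\nabla W\|_\infty^2\le C\|W\|_\infty\big(\kappa\|W\|_\infty+\|t\xi-c\|_\infty\big),
\end{equation}
with $C$ independent of $\delta$, and also $\|\nabla e^W\|_{C^{1/2}}\lesssim\kappa+\|t\xi-c\|_\infty$. The functions $\E[\Theta\xi]$ are equicontinuous, since $\E\osc_\ell\xi\to0$. Hence $T$ maps bounded sets to relatively compact ones. It is continuous by Lemma~\ref{lem:Psi}, \eqref{eq:landau} and dominated convergence.

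We take $\delta$ so small that $C\delta\le1/2$ in \eqref{eq:gradW}. Then $\|T(t,c)\|_\infty\le\frac12\|c\|_\infty+C(\kappa+\E\|\xi\|_\infty)$, so all fixed points satisfy $\|c\|_\infty<R$ for some $R$. By Proposition~\ref{prop:apriori} they also satisfy $\E\Theta>3/4$. There are thus no fixed points on the relative boundary of the open set
\[ \mathcal O=\{(t,c)\in[0,1]\times\Pi C(M):\ \E\Theta>3/4,\ \|c\|_\infty<R\}. \]
It follows that the Leray--Schauder degree of $\mathrm{id}-T(t,\cdot)$ on the section $\mathcal O_t$ does not depend on $t$ \cite[Ch.~2]{Dei}.

At $t=0$ the function $W$ is deterministic, and $\Pi W=0$ forces $c=0$ in both settings. By \eqref{eq:gradW} and $\|W\|_\infty\le\|c\|_\infty/\kappa$, we have $T(0,c)=O(\|c\|_\infty^2)$. The degree is therefore $1$, and there is a fixed point at $t=1$.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:cauchy}
The following holds for sufficiently small $r$. Let $(\xi_n,c_n)$ and $(\xi_n',c_n')$ be balanced pairs whose fields are jointly Gaussian. Suppose that $\langle\xi_n-\xi_n',\varphi\rangle\to0$ in $L^2(\PP)$ for all smooth $\varphi$. Then $N_n:=\|\sd(W_n,W_n')\|_{L^2(\PP)}\to0$.
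\end{prop}

\begin{proof}
We drop the index $n$, and write $\Lambda=W-W'$ and $\sd=\sd(W,W')$. Terms $o(1)$ tend to zero as $n\to\infty$, with $r$ and the parameter $\mathsf p$ below fixed. Assumption~\ref{ass:noise} gives $\|\langle\xi,\varphi\rangle\|_{L^2(\PP)}\lesssim\|\varphi\|_\infty$, so the Arzel\`a--Ascoli theorem yields
\begin{equation}\label{eq:weak}
\sup_{\|h\|\le1}|\xi^h-(\xi')^h|_*=o(1).
\end{equation}
From the definition of $\vartheta$ we also have
\begin{equation}\label{eq:cutlip}
|\Theta-\Theta'|+\|\Theta W-\Theta'W'\|_\infty\lesssim\sd .
\end{equation}

Let $\mathsf p\le1/12$. By Proposition~\ref{prop:apriori}, for small $r$ there is a compact set $\fK\subset\{\|f\|_\infty\le\delta/2\}$ such that $\PP(W\notin\fK)\le\mathsf p$ for all balanced pairs. Put
\[ \lambda=N/\sqrt{\mathsf p},\qquad A_1=\{W,W'\in\fK,\ \sd\le\lambda\},\qquad\bar\Lambda=\E[\Lambda\mid A_1]. \]
Then $\PP(A_1^c)\le3\mathsf p$. On $A_1$ we have $\Theta=\Theta'=1$ and $\|\Lambda\|_\infty\le\lambda$.

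\emph{Step 1: fluctuations on $A_1$.} Let $\omega,\omega+h\in A_1$. Set $a=e^{W(\omega)+W(\omega+h)}$, and define $a'$ likewise, so that $\|a-a'\|_\infty\lesssim\lambda$. By \eqref{eq:twopoint},
\begin{align*}
\Lambda(\omega+h)-\Lambda(\omega)={}&\cL_{\kappa,a,0}^{-1}\big(a(\xi^h-(\xi')^h)\big)\\
&+\Big(\cL_{\kappa,a,0}^{-1}\big(a(\xi')^h\big)-\cL_{\kappa,a',0}^{-1}\big(a'(\xi')^h\big)\Big).
\end{align*}
By Proposition~\ref{prop:linear}, the second term has $\|\cdot\|_r$-norm $\lesssim\lambda\nu(r)\|h\|$, and the first has $\|\cdot\|_r$-norm $\lesssim\nu(r)\|h\|$. By \eqref{eq:weak} and part 3 of that proposition, the supremum norm of the first term is at most $\eta_n\|h\|$, where $\eta_n\to0$. Thus Lemma~\ref{lem:chain} applies with $\tau=C(\lambda\nu+\nu\wedge\eta_n)$. By dominated convergence $\fe_{\nu\wedge\eta_n}(r)\to0$, so
\begin{equation}\label{eq:fluct}
\E[\one_{A_1}\|\Lambda-\bar\Lambda\|_\infty]\le C\fe(r)\lambda+o(1).
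\end{equation}

\emph{Step 2: the mean.} Both pairs are balanced, so $\Pi\,\E[\Theta W-\Theta'W']=0$. By \eqref{eq:cutlip} and the Cauchy--Schwarz inequality,
\[ \|\Pi\bar\Lambda\|_\infty\lesssim\E[\one_{A_1^c}\sd]\lesssim\sqrt{\mathsf p}\,N . \]
In Setting 2 we again use the $(x,y)$-coupling. With positive probability both copies lie in $A_1$ and satisfy $\|\Lambda-\bar\Lambda\|_\infty\le C\fe(r)\lambda+o(1)$. The last claim of Lemma~\ref{lem:local} then gives $|\bar\Lambda(x)-\bar\Lambda(y)|\le C\fe(r)\lambda+o(1)$, uniformly in $x,y$.

In both settings, \eqref{eq:fluct} and Markov's inequality now show that $A_2=A_1\cap\{\|\Lambda\|_\infty\le\lambda'\}$ has probability at least $1/2$, where
\[ \lambda'=C\big(\sqrt{\mathsf p}+\fe(r)/\sqrt{\mathsf p}\big)N+o(1). \]

\emph{Step 3: the rest of $\Omega$.} Let $j=j(\omega)=\lfloor\dist(\omega,A_2)\rfloor+1$, so that $\omega=\omega_0+h$ with $\omega_0\in A_2$ and $\|h\|\le j$. Let $r'\le r$ be maximal subject to $j\nu(r')\le\delta$. If $r'<r$, then $j\nu(r')=\delta$, and hence
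\[ \log(1/r')=\delta^{-2}j^2\,\nu(r')^2\log(1/r')\le\delta^{-2}j^2\sup_{\ell\le r}\fe(\ell)^2 . \]
For small $r$ we therefore always have $(r/r')^2\le e^{j^2/100}$. By \eqref{eq:CM}, \eqref{eq:weak} and Lemma~\ref{lem:far},
\[ \sd(\omega)\le Ce^{j^2/100}\lambda'+1\wedge\eta_n(j), \]
where $\eta_n(j)\to0$ for each fixed $j$. By \eqref{eq:borell}, it follows that $N\le C\lambda'+o(1)$.

The constants $C$ do not depend on $\mathsf p$ or $r$. Choosing first $\mathsf p$ and then $r$ small, we obtain $N\le\frac12N+o(1)$.
\end{proof}

\section{The Anderson Equation on Sub-Riemannian Manifolds}\label{sec:manifold}

\begin{theorem}\label{th:manifold}
Let $M$ and $L$ be as in Section~\ref{sec:analysis}, and let $\nu$ be an admissible modulus. To each field $\xi$ satisfying Assumption~\ref{ass:noise} one can assign a deterministic $c[\xi]\in C(M)$, depending only on its law, with the following property.

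Let $(\xi_n)$ be a jointly Gaussian sequence of such fields, for which $\langle\xi_n,\varphi\rangle$ converges in $L^2(\PP)$ for all smooth $\varphi$. Let $T>0$, and let $u_n$ solve
\[ \partial_tu_n=Lu_n+u_n(\xi_n-c[\xi_n]),\qquad u_n|_{t=0}=u_0 . \]
\begin{enumerate}
\item If $u_0\in C(M)$, then $u_n$ converges in probability in $C([0,T]\times M)$. The limit $u$ is strictly positive if $u_0$ is.
\item If $\nu(\ell)=K\ell^\theta$ and $u_0\in\mathcal C^\eta$ with $\eta\in(-\theta,0)$, then there is a random function $u$ such that $\sup_{0<t\le T}t^{-\eta/2}\|u_n(t)-u(t)\|_\infty\to0$ in probability.
\end{enumerate}
Two jointly Gaussian sequences with the same limit give the same $u$. In Setting 2 the counterterms $c[\xi]$ can be taken constant.
\end{theorem}

\begin{remark}
Let $\tilde\xi$ be white noise on $M$ and $0\le\sigma<Q/2$. Put $\xi_n=P_{1/n}(1-\Delta)^{-\sigma/2}\tilde\xi$ and $\bar\alpha=\sigma-Q/2$. The operator $(1-\Delta)^{-\sigma/2}$ preserves positivity. By \eqref{eq:HK}, it maps $\one_{B(x,s)}/\mu(B(x,s))$ to a function of $L^2$ norm $O(s^{\bar\alpha})$. So the theorem applies whenever $\bar\alpha>-2$, for any $\theta\in(0,1)$ with $\theta\le2+\bar\alpha$. For instance, it covers white noise for the Grushin operator $\partial_x^2+\sin^2(x)\partial_y^2$ on the torus, where $Q=3$.
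\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:manifold}]
Fix $r$ small enough for Section~\ref{sec:stochastic} to apply, and let $c[\xi]$ be given by Proposition~\ref{prop:existence}. For later use, we allow the potential to contain an additional random term $\zeta_n\in C(M)$. We assume that almost surely $\sup_n[\zeta_n]<\infty$ and $\zeta_n$ is Cauchy for $|\cdot|_*$.

By Proposition~\ref{prop:cauchy} and \eqref{eq:cutlip}, $\Theta_n$ and $\Theta_nW_n$ are Cauchy in $L^2(\PP)$ and $L^2(\PP;C(M))$ respectively. In the second case of the theorem, fix $-\eta<\gamma<\gamma'<\theta$. Here $\fe(\ell)\lesssim\ell^\theta\sqrt{\log(1/\ell)}$, so Proposition~\ref{prop:apriori} bounds $\E\|\Theta_nW_n\|_{C^{\gamma'}}$ uniformly in $n$. By interpolation, $\Theta_nW_n$ is then Cauchy in $L^1(\PP;C^\gamma)$.

Consider any subsequence along which these convergences hold almost surely. The event $A_\infty$ on which they hold and $\lim\Theta_n>0$ has positive probability. On this event $W_n$ converges, and $\|W_n\|_\infty\le\delta$ for large $n$. Almost every $\omega$ has the form $\omega_0+h$ with $\omega_0\in A_\infty$ and $h\in\ell^2$. The potential at $\omega$ is then
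\[ \big(\xi_n(\omega_0)-c[\xi_n]\big)+g_n,\qquad g_n=\xi_n^h+\zeta_n(\omega). \]
By \eqref{eq:CM} and \eqref{eq:weak}, Lemma~\ref{lem:limit} provides gauges for these potentials which converge together with their residuals $Y_n$. By Proposition~\ref{prop:evolution}, $u_n(\omega)$ converges in the required norm. For $u_0>0$, the comparison principle gives $u_n(t)\ge e^{-4\delta-t\|Y_n\|_\infty}\min u_0$, so the limit is positive.

Any two sequences of indices tending to infinity can be thinned so that their interleaving is a subsequence of the kind just considered. Hence $u_n$ is Cauchy in probability. Interleaving two approximating sequences shows that they give the same limit.
\end{proof}

\begin{remark}
The limit genuinely depends on the noise. Take $u_0=1$ and $\omega\in A_\infty$, and let $h$ be such that $\xi_n^h$ has a non-zero weak limit. For large $k$, let $f_n$ and $f_n^h$ be the Laplace transforms at $k$ of $e^{-W_n(\omega)}u_n(\omega)$ and $e^{-W_n(\omega)}u_n(\omega+h)$. They are bounded in $\cX$, and with $a_n=e^{2W_n(\omega)}$ they satisfy
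\[ \cL_{k,a_n,\kappa W_n+\zeta_n}(f_n^h-f_n)=a_nf_n^h\xi_n^h \]
when $\zeta_n$ is held fixed. The right-hand side has a non-zero limit in distributions. The left-hand side would tend to zero if the two limiting solutions agreed.
\end{remark}

\section{The Anderson Equation on Stratified Lie Groups}\label{sec:carnot}

We return to $S=\mathfrak G\backslash\G$. A mollifier is a function $\rho\in C_c^\infty(B_1)$ of integral one, and $\rho^\eps$ denotes its $L^1$-preserving dilation to scale $\eps$.

\begin{assumption}\label{ass:carnot}
The noise is $\xi=\tilde\xi*\fc$, where $\tilde\xi$ is white noise on $S$. The kernel $\fc$ is a finite signed measure on $\G$ with bounded support, which has an $L^2$ density outside every neighbourhood of the identity.
\end{assumption}

Let $u_\eps$ solve \eqref{eq:PAM} with $\xi_\eps=\xi*\rho^\eps$, and recall $\nu_\fc$ from \eqref{eq:nuc}.

\begin{theorem}\label{th:main}
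Let $\xi$ satisfy Assumption~\ref{ass:carnot}.
\begin{enumerate}
\item Suppose that $\nu_\fc$ satisfies \eqref{eq:dudley}. Then there are constants $c_\eps(\rho)$ such that, for all $u_0\in C(S)$ and $T>0$, the solutions $u_\eps$ converge in probability in $C([0,T]\times S)$. The limit does not depend on $\rho$, and is strictly positive if $u_0$ is.
\item Suppose that $\fc\ge0$, that $\rho\ge0$, and that $\nu_\fc$ violates \eqref{eq:dudley}. Then for all deterministic $c_\eps\in C(S)$ and $u_0\in C(S)$, all $0\le t_1<t_2$ and all $K\ge1$,
\[ \limsup_{\eps\to0}\PP\big(K^{-1}\le u_\eps\le K\text{ on }[t_1,t_2]\times S\big)\le1/2 . \]
\end{enumerate}
In particular, for $\fc\ge0$ the conclusion of the first part holds if and only if $\nu_\fc$ satisfies \eqref{eq:dudley}.
\end{theorem}

\begin{theorem}\label{th:power}
Let $\fc$ have bounded support and satisfy $|\fc(z)|\lesssim|z|^{-Q/2+\bar\alpha}$, where $\max(-2,-Q/2)<\bar\alpha<0$. Let $-\min(2+\bar\alpha,1)<\eta<0$ and $u_0\in\mathcal C^\eta$. Then there are constants $c_\eps(\rho)$ and a random function $u$, independent of $\rho$, such that for every $T>0$,
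\[ \sup_{(t,x)\in(0,T]\times S}t^{-\eta/2}|u_\eps(t,x)-u(t,x)|\to0 \]
in probability. If $\bar\alpha<-1$, then $|c_\eps|\lesssim_{\fc,\rho}\eps^{2+2\bar\alpha}$.
\end{theorem}

\begin{remark}
For $\bar\alpha\in(-3/2,-1)$ this is \cite[Thm.~6.4]{MS}, with a stronger weight at $t=0$ and without symmetry assumptions on $\fc$ and $\rho$. The two limits come from the same equation with different constants, so they agree up to a deterministic factor $e^{\lambda t}$.
\end{remark}

\subsection{Convergence of the Renormalised Solutions}

\begin{proof}[Proof of the first part of Theorem~\ref{th:main}]
Fix $\theta\in(0,1)$ and put
\[ \nu^*(\ell)=\ell^\theta+\sup_{0<s\le4}(1\wedge\ell/s)^\theta\,\nu_\fc(s). \]
Since $\nu^*(\ell)\le\ell^\theta+\nu_\fc(\sqrt\ell)+\ell^{\theta/2}\nu_\fc(4)$, this is an admissible modulus.

Write $\fc=\fc_1+\fc_2$, where $\fc_1$ is the restriction of $\fc$ to $B_{s_0}$. For $\eps\le s_0$, split $\xi_\eps=\xi^1_\eps+\zeta_\eps$ accordingly. On $xB_{s_0}$ the field $\xi_\eps^1$ only involves the white noise in $xB_{3s_0}$. So these fields are in Setting 2, jointly for all $\eps$ and $\rho$. We have
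\begin{equation}\label{eq:mollify}
|\rho^\eps|*(s^{-Q}\one_{B_s})\lesssim_\rho(s\vee\eps)^{-Q}\one_{B_{2(s\vee\eps)}},
\end{equation}
and hence $|\rho^\eps|*\Gamma_\ell\lesssim_\rho\Gamma_{2\ell}+(1\wedge\ell/\eps)^2\Gamma_{4\eps}$. Periodisation is bounded from $L^2(\G)$ to $L^2(S)$ on functions supported in a ball of bounded radius. For $|\varphi|\le\Gamma_{x,\ell}$ we thus obtain
\[ \|\langle\xi^1_\eps,\varphi\rangle\|_{L^2(\PP)}\lesssim\big\||\fc|*|\rho^\eps|*\Gamma_\ell\big\|_{L^2(\G)}\lesssim_\rho\nu^*(\ell). \]
So Assumption~\ref{ass:noise} holds with a multiple of $\nu^*$.

The field $\zeta=\tilde\xi*\fc_2$ has bounded pointwise variance, so it lies in $L^Q(S)$ almost surely, and $\zeta_\eps\to\zeta$ in $L^Q(S)$. H\"older's inequality gives $\int\Gamma_{x,\ell}|g|\dd\mu\lesssim\ell\|g\|_{L^Q}$, so $[\zeta_\eps]$ is bounded. The proof of Theorem~\ref{th:manifold} now yields convergence along every sequence $\eps\to0$, with the constants $c[\xi_\eps^1]$. Any two mollifiers treated with a common modulus give the same limit.

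To obtain one limit for all mollifiers, fix a reference mollifier $\rho_0$ with constants $c_\eps(\rho_0)$. Given $\rho$, enlarge the modulus so that it serves for both. This gives constants $\tilde c_\eps(\rho)$ and $\tilde c_\eps(\rho_0)$ with a common limit. For $\rho_0$ and $u_0=1$, the two solutions differ by the factor $\exp(t(c_\eps(\rho_0)-\tilde c_\eps(\rho_0)))$, and both have positive limits. So $c_\eps(\rho_0)-\tilde c_\eps(\rho_0)$ has a finite limit $c_*$, and we take $c_\eps(\rho)=\tilde c_\eps(\rho)+c_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:power}]
Young's inequality gives, for $s\le4$,
\begin{equation}\label{eq:young}
\big\||\fc|*(s^{-Q}\one_{B_s})\big\|_{L^2}\lesssim s^{-Q/2}\|\fc\|_{L^1(B_s)}+\|\fc\|_{L^2(B_s^c)}\lesssim_\fc s^{\bar\alpha}.
\end{equation}
Hence $\nu_\fc(\ell)\lesssim\ell^{2+\bar\alpha}$. Choose $\theta<1$ with $-\eta<\theta\le2+\bar\alpha$. The preceding proof applies with $\nu(\ell)=K\ell^\theta$, and the second part of Theorem~\ref{th:manifold} gives the convergence.

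To bound the constants, test the equation for $W=\Psi(\xi^1_\eps-c)$ with $W^\circ=W-\Pi W$. On $\{\Theta>0\}$ we have $|W^\circ|\le2\delta\le1/2$, so
\[ \kappa\|W^\circ\|_{L^2}^2+\|\nabla W\|_{L^2}^2\le\langle\xi^1_\eps,W^\circ\rangle+\tfrac12\|\nabla W\|_{L^2}^2 . \]
Thus $\|\nabla W\|_{L^2}\le2\|\xi^1_\eps\|_{H^{-1}}$, and \eqref{eq:c} gives $|c|\lesssim1+\E\|\xi_\eps^1\|_{H^{-1}}^2$. By \eqref{eq:HK}, \eqref{eq:mollify} and \eqref{eq:young}, we have $\E\|P_t\xi^1_\eps\|_{L^2}^2\lesssim(t\vee\eps^2)^{\bar\alpha}$ for $t\le1$. For $\bar\alpha<-1$ it follows that
\[ \E\|\xi^1_\eps\|^2_{H^{-1}}=\int_0^\infty e^{-t}\,\E\|P_{t/2}\xi^1_\eps\|_{L^2}^2\dd t\lesssim\eps^{2+2\bar\alpha}.\qedhere \]
\end{proof}

\subsection{Necessity of the Condition}

We first show that two positive, two-sided bounded solutions cannot have very different potentials. We then find a shift of the noise which is hard to detect but changes the potential substantially.

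\begin{lemma}\label{lem:obstruction}
Let $V,g\in C(S)$ with $g\ge0$. Suppose that the equations with potentials $V$ and $V+g$ both have solutions taking values in $[K^{-1},K]$ on $[t_1,t_2]\times S$. Then $\|g*\Gamma_1\|_\infty\le C(K,t_1,t_2)$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $K,t_1,t_2$. Let $\psi_0,\psi_1\in\cD$ be the integrals of the two solutions over $[t_1,t_2]$. They are bounded above and below, and the functions $Y_0=(\Delta+V)\psi_0/\psi_0$ and $Y_1=(\Delta+V+g)\psi_1/\psi_1$ are bounded. Put $a=\psi_0\psi_1$, $D=\log(\psi_1/\psi_0)$ and $\Delta_a=a^{-1}\dv(a\nabla\,\cdot\,)$. By \eqref{eq:wronski},
\[ (1-\Delta_a)D=g+D+Y_0-Y_1 . \]
Since $\Delta_a$ is a Markov generator, $(1-\Delta_a)^{-1}g$ is bounded by a constant.

The Dirichlet form $\int a|\nabla f|^2\dd\mu$ on $L^2(a\mu)$ is strongly local and has intrinsic metric $d$. By Theorem~\ref{th:geometry}, it satisfies volume doubling and the Poincar\'e inequality, with constants depending only on the bounds on $a$. Sturm's theorem \cite{Stu} states that these two properties imply two-sided Gaussian heat kernel bounds, with constants depending only on theirs. In particular, the heat kernel of $\Delta_a$ is $\gtrsim t^{-Q/2}$ when $d(x,y)\le\sqrt t\le1$. As $g\ge0$, integrating in $t$ gives $g*\Gamma_1\lesssim(1-\Delta_a)^{-1}g$.
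\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{th:main}]
Let $\ell_i=2^{-2^i}$ and $g_i=\fc*(\Gamma_{\ell_i}-\Gamma_{\ell_{i+1}})$. These functions are bounded, non-negative and supported in a fixed ball, with $\|g_i\|_{L^1}\lesssim\ell_i^2$. The failure of \eqref{eq:dudley} gives $\sum_i2^{i/2}\nu_\fc(\ell_i)=\infty$. Since $\nu_\fc(\ell_i)\le\sum_{j\ge i}\|g_j\|_{L^2}$, it follows that
\begin{equation}\label{eq:diverge}
\sum_{i\in I}2^{i/2}\|g_i\|_{L^2}=\infty,\qquad I=\{i:\|g_i\|_{L^2}\ge\ell_i\}.
\end{equation}
For $i\in I$ put $\hat g_i=g_i/\|g_i\|_{L^2}$, so that $\|\hat g_i\|_{L^1}\lesssim\ell_i$. For a finite set $J\subset I$ and $\lambda>0$, let
\[ f=\lambda\sum_{i\in J}2^{i/2}\hat g_i . \]
For $x\in S$, define $f^x\in L^2(S)$ by $\langle\varphi,f^x\rangle=\varphi*f(x)$. Thus $f^x$ is the periodisation of $y\mapsto f(y^{-1}x)$. If $x$ is sampled from $\mu$, the law of $\tilde\xi+f^x$ has a density $Z$ with respect to the law of $\tilde\xi$. By the Cameron--Martin formula,
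\[ \E Z^2=\iint e^{\langle f^x,f^y\rangle}\dd\mu(x)\dd\mu(y). \]

We claim that $\E Z^2\to1$ as $\lambda\to0$, uniformly in $J$. Write $\langle f^x,f^y\rangle=\lambda^2\sum_nU_n(x,y)$, where
\[ U_n(x,y)=\sum_{i,j\in J,\ i\vee j=n}2^{(i+j)/2}\langle\hat g_i^x,\hat g_j^y\rangle . \]
Each inner product lies in $[0,C]$, and its integral over $x,y$ equals $\|\hat g_i\|_{L^1}\|\hat g_j\|_{L^1}$. Hence $0\le U_n\lesssim2^n$ and $\iint U_n\lesssim2^n\ell_n$. Let $n(x,y)$ be the largest $n$ with $U_n(x,y)>2^{-n}$, or $0$ if there is none. Then $\sum_nU_n\lesssim2^{n(x,y)}$, and the set $\{n(x,y)=n\}$ has measure $\lesssim4^n\ell_n$. Therefore
\[ \E Z^2-1\lesssim\sum_{n\ge0}\big(e^{C\lambda^22^n}-1\big)4^n2^{-2^n}, \]
which proves the claim.

Suppose now that the event $A_\eps$ in the theorem has probability at least $\frac12+\iota$ along a sequence $\eps\to0$, where $\iota>0$. Fix $\lambda$ such that $\E|Z-1|\le\iota/2$ for all $J$. Then $\int\PP(\tilde\xi+f^x\in A_\eps)\dd\mu(x)>1/2$. So there are a point $x$ and a realisation of $\tilde\xi$ for which both $\tilde\xi$ and $\tilde\xi+f^x$ lie in $A_\eps$. The two potentials differ by $g=f^x*\fc*\rho^\eps\ge0$. All terms in the periodisations are non-negative, so Lemma~\ref{lem:obstruction} gives
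\[ C(K,t_1,t_2)\ge g*\Gamma_1(x)\ge\langle f,\fc*\rho^\eps*\Gamma_1\rangle_{L^2(\G)} . \]
As $\eps\to0$, the right-hand side converges to
\[ \langle f,\fc*\Gamma_1\rangle\ge\lambda\sum_{i\in J}2^{i/2}\|g_i\|_{L^2}. \]
Since $J$ is arbitrary, this contradicts \eqref{eq:diverge}.
\end{proof}

\end{document}
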